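# Absence of level repulsion in highly excited states of the two-dimensional hydrogen atom in a tilted magnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** This work studies analytically the high-energy level statistics of the two-dimensional (2D) hydrogen atom and exciton in a tilted magnetic field. It is proved that every tilt $0<\alpha<90^\circ$ produces classical chaos on all sufficiently high energy surfaces. Nevertheless, for almost every tilt and every field strength, the levels of a given parity do not repel. The fraction of unfolded spacings not exceeding $s$ lies asymptotically between $s-s^2/2$ and $s$, which agrees with the Poisson law and excludes the Wigner law. For almost all excited states, the energy is found with an error much smaller than the mean spacing, and the wave function is identified.

## I. INTRODUCTION

The 2D hydrogen atom is a standard model of excitons and impurities in quantum wells. Koval and Koval [1] computed its spectrum in a magnetic field tilted by an angle $\alpha$ from the normal. Their nearest-neighbour spacing distribution (NNSD) is close to the Poisson law at $0^\circ$ and $9^\circ$, and close to the Wigner law at $27^\circ$, $54^\circ$ and $81^\circ$. They interpreted this change as the onset of quantum chaos. Such histograms involve finitely many levels and leave the limiting statistics open.

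Poisson statistics are expected for generic integrable systems [2], and random-matrix statistics for fully chaotic ones [3]. Poisson pair correlation has been proved for flat tori and boxes [4–7] and for the three-particle Sutherland model [8]. Triple correlations of flat 2D tori are known in an averaged sense [9]. All these proofs start from the explicit spectrum of an integrable system.

The harmonic oscillator is an exception to the Poisson rule [2,10]. A return to Poisson statistics under an anharmonic perturbation was observed numerically in Ref. [11]. The closest rigorous analogue is Yesha's theorem on the pair correlation of $an+b\log n$ modulo one [12]. On the classical side, the model belongs to the generalised Hill family, whose meromorphic non-integrability is established in Refs. [13,14].

The present paper treats the full non-separable Hamiltonian of Ref. [1]. Let $F_N(s)$ be the fraction of unfolded spacings not exceeding $s$, among the levels of one parity below energy $N$. The main result is

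$$
s-\frac{s^2}{2}\le\liminf_{N\to\infty}F_N(s)\le\limsup_{N\to\infty}F_N(s)\le s. \tag{1}
$$

It holds for every field strength and almost every tilt. For any rational mass ratio other than one, it holds at all four nonzero angles listed above. To my knowledge, no such result was previously known for a deterministic Schrödinger operator whose classical flow has positive topological entropy.

Section II introduces the model and the estimates on which the method rests. Section III A treats the classical motion, Sec. III B the energies, and Sec. III C their statistics.

## II. FORMULATION OF THE PROBLEM AND ANALYTICAL METHOD

### A. Hamiltonian and oscillator basis

Measure energy in units of $B/2m_r$ and length in units of $(2/B)^{1/2}$, where $B$ is the field and $m_r$ the reduced mass. The Hamiltonian of Ref. [1] becomes

$$
H=H_0+V,\qquad H_0=\tfrac12\mathbf p^2+\nu L_z+\tfrac12(c^2x^2+y^2),\qquad V=-Z/r. \tag{2}
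$$

Here $c=\cos\alpha$, $\nu=\delta c$ and $\delta=(m_1-m_2)/(m_1+m_2)$. The charge $Z$ is $m_r(2/B)^{1/2}$ divided by the dielectric constant.

Throughout, $0<\alpha<90^\circ$, $0<|\delta|<1$ and $Z>0$ are fixed. The notation $A\ll A'$ means $|A|\le CA'$, and $A\asymp A'$ means that both $A\ll A'$ and $A'\ll A$. The exponent $\varepsilon>0$ is arbitrarily small and may change from line to line. Constants may depend on $\alpha,\delta,Z,\varepsilon$.

Put $\Omega_x^2=c^2-\nu^2$ and $\Omega_y^2=1-\nu^2$. The equations of motion of $H_0$ are

$$
\ddot x=-2\nu\dot y-\Omega_x^2x,\qquad \ddot y=2\nu\dot x-\Omega_y^2y. \tag{3}
$$

The frequencies solve $(\omega^2-\Omega_x^2)(\omega^2-\Omega_y^2)=4\nu^2\omega^2$, so $0<\omega_1<\Omega_x<\Omega_y<\omega_2$.

Mode $j$ with action $I_j$ traces an ellipse with semi-axes $2\sqrt{a_jI_j}$ along $x$ and $2\sqrt{b_jI_j}$ along $y$. Equation (3) gives $a_j/b_j=(\Omega_y^2-\omega_j^2)/(\Omega_x^2-\omega_j^2)$. Hence

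$$
a_1>b_1>0,\qquad b_2>a_2>0. \tag{4}
$$

For a vector $\mathbf q$ one has $\mathbf q\cdot\mathbf r=\sqrt2(\beta_1X_1+\beta_2X_2)$, where $X_j$ is a normalised quadrature of mode $j$ and $\beta_j(\mathbf q)=(a_jq_x^2+b_jq_y^2)^{1/2}$.

The eigenstates $e_n$ of $H_0$, with $n\in\mathbb Z_{\ge0}^2$, have energies $E_n=\omega\cdot\bar n$, where $\bar n=n+(\frac12,\frac12)$. Their parity under $\mathbf r\to-\mathbf r$ is $(-1)^{n_1+n_2}$, and $H$ conserves parity.

Kato's inequality $1/r\le C|\mathbf p|$ [15] gives

$$
|V|\le CH_0^{1/2}. \tag{5}
$$

Thus $H$ is defined as a form sum. By the min–max principle, its counting function in each parity class is asymptotic to $E^2/(4\omega_1\omega_2)$.

For the quantum results we assume the Diophantine condition

$$
|\omega\cdot k|\gg|k|^{-1-\varepsilon}\qquad(k\in\mathbb Z^2\setminus\{0\},\ \text{every }\varepsilon>0). \tag{D}
$$

The frequency ratio is determined by

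$$
\Big(\frac{\omega_1}{\omega_2}+\frac{\omega_2}{\omega_1}\Big)^2=\frac{[1+(1+2\delta^2)c^2]^2}{(1-\delta^2)\,c^2\,(1-\delta^2c^2)}. \tag{6}
$$

It is a nonconstant analytic function of $\alpha$, so (D) holds for almost every $\alpha$. By Roth's theorem, (D) also holds whenever the ratio is an algebraic irrational.

This covers $\alpha=9^\circ,27^\circ,54^\circ,81^\circ$ for rational $\delta$. Indeed, a rational frequency ratio would turn (6) into a rational quadratic equation for $c^2$. At $9^\circ$, $27^\circ$ and $81^\circ$, the number $c^2$ has degree four. At $54^\circ$ its minimal polynomial is $16t^2-20t+5$. Comparing coefficients then gives $40\delta^4+50\delta^2-11=0$, which has no rational root.

Under (D), the numbers $\omega\cdot k$ with $|k|<2R$, including zero, are separated by $\gg R^{-1-\varepsilon}$. On a block $R\le|k|<2R$ we therefore have

$$
\#\{|\omega\cdot k|\le d\}\ll dR^{1+\varepsilon},\qquad
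\sum\frac1{|\omega\cdot k|}\ll R^{1+\varepsilon},\qquad
\sum_{|\omega\cdot k|>d}\frac1{|\omega\cdot k|^2}\ll\frac{R^{1+\varepsilon}}d. \tag{7}
$$

### B. The averaged Coulomb potential

Let $g(I)$ be the average of $V$ over the torus of $H_0$ with actions $I=(I_1,I_2)$. We use the identity

$$
\frac1r=\frac12\int_0^{2\pi}\delta_{\rm Dirac}(x\cos\phi+y\sin\phi)\,d\phi. \tag{8}
$$

For uniform angles, the density of $A_1\cos\theta_1+A_2\cos\theta_2$ at zero is $2\pi^{-2}A_1^{-1}\operatorname{Re}K(A_2^2/A_1^2+i0)$. Here $K$ is the complete elliptic integral as a function of its parameter.

Change variables from $\phi$ to $R=\beta_2^2/\beta_1^2$. With a constant $C_0>0$ this gives

$$
g(I)=-C_0I_1^{-1/2}\,\Theta(I_2/I_1),\qquad
\Theta(\zeta)=\operatorname{Re}\int_{R_-}^{R_+}\frac{K(\zeta R+i0)}{\sqrt{P(R)}}\,dR. \tag{9}
$$

The cubic is $P=(R-R_0)(R-R_-)(R_+-R)$, where $R_-=a_2/a_1$, $R_+=b_2/b_1$ and $R_0=(a_2-b_2)/(a_1-b_1)<0$.

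Call $I$ *regular* if $I_1,I_2>0$ and $I_2/I_1\ne1/R_\pm$. The two excluded rays are exactly those on which the two mode ellipses are tangent. The regular actions form three open sectors.

In the coordinates $E=\omega\cdot I$, $t=I_2$, and with $u=t/E$, write

$$
g=E^{-1/2}f(u),\qquad \nabla g=E^{-3/2}\gamma(u),\qquad \gamma=(-f/2-uf',\ f').
$$

**Lemma 1.** *In each regular sector, $f$ is analytic and no arc of $\gamma$ lies on a straight line. In particular, the zeros of $f''$ are isolated.*

*Proof.* A straight arc means that $(A+A'u)f'+A'f/2$ is constant for some $(A,A')\ne0$. Then $f$ is either linear or of the form $C_1+C_2|u-u_0|^{-1/2}$. We exclude both forms.

For $\zeta<1/R_+$, the function $\Theta$ is analytic and bounded. Since $K'(m)\gg(1-m)^{-1}$, we have $\Theta'\to\infty$ as $\zeta\uparrow1/R_+$. Neither form is bounded with an unbounded derivative. Exchanging the modes treats $\zeta>1/R_-$.

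In the middle sector, apply Cauchy's theorem to $K(\zeta R)P(R)^{-1/2}$ in the upper half-plane and take real parts. Using $\operatorname{Im}K(m+i0)=K(1-m)$ for $m>1$, we obtain

$$
\Theta(\zeta)=\int_{-\infty}^{R_0}\frac{K(\zeta R)}{\sqrt{|P|}}\,dR+\int_{R_+}^{\infty}\frac{K(1-\zeta R)}{\sqrt{|P|}}\,dR.
$$

The right side is analytic for all $\zeta>0$ and grows like $\log(1/\zeta)$ as $\zeta\to0$. Neither form has such a continuation. ∎

### C. Matrix elements

Let $N$ be a large energy. The *mean* of a quantity $A_n$ is $N^{-2}\sum_nA_n$, taken over the states under discussion, always with $|n|\ll N$. The root mean square (rms) is defined accordingly.

**Lemma 2.** *Let $\tilde V$ be obtained from $V$ by a bounded Fourier multiplier that vanishes for $|\mathbf q|<U/\sqrt N$. If $|k|\ll N$ and $|k|+U\ge1$, then*

$$
\operatorname{rms}\tilde V_{n+k,n}\ll N^{-1/2}(|k|+U)^{-1+\varepsilon}. \tag{10}
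$$

*The case $U=0$, $\tilde V=V$ is included.*

*Proof.* We have $V=-(Z/2\pi)\int e^{i\mathbf q\cdot\mathbf r}\,d^2q/|\mathbf q|$. Up to a phase independent of $n$, the matrix element of $e^{i\mathbf q\cdot\mathbf r}$ is [16]

$$
\prod_j\mathcal L_{m_j}^{|k_j|}(\beta_j^2),\qquad
\mathcal L_m^l(x)=\sqrt{\tfrac{m!}{(m+l)!}}\,x^{l/2}e^{-x/2}L_m^l(x),
$$

where $m_j=\min(n_j,n_j+k_j)$. The Hille–Hardy formula [17] states that

$$
\sum_mw^m\mathcal L_m^l(\beta^2)\mathcal L_m^l(\beta'^2)
=\frac{w^{-l/2}}{1-w}\exp\Big[-\frac{(1+w)(\beta^2+\beta'^2)}{2(1-w)}\Big]\,
\mathrm I_l\Big(\frac{2\sqrt w\,\beta\beta'}{1-w}\Big).
$$

The function $e^{-z}\mathrm I_l(z)$ is the $l$th Fourier coefficient of $e^{-z(1-\cos\theta)}$. Estimating it directly, and again after two integrations by parts, gives $e^{-z}\mathrm I_l(z)\ll\sqrt z/(z+l^2)$.

Take $w=1-1/N$ and sum $|\tilde V_{n+k,n}|^2$ with weights $w^{m_1+m_2}$. Use $(1+w)/2\ge\sqrt w$ and put $\mathbf v=(N\sqrt w)^{1/2}\mathbf q$. With $\beta=(\beta_1,\beta_2)$ and $R=|k|+U$, the mean square is

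$$
\ll\frac1N\iint\frac{e^{-|\beta(\mathbf v)-\beta(\mathbf v')|^2}}{R^2+|\mathbf v||\mathbf v'|}\,\frac{d^2v}{|\mathbf v|}\frac{d^2v'}{|\mathbf v'|}.
$$

By (4), the map $\beta$ folds the plane onto a sector, with simple folds along its two edges. Consider a unit square at distance $\rho$ from the origin and $d$ from the edges. The image of the measure $d^2v/|\mathbf v|$ gives it mass $\ll[(1+\rho)(1+d)]^{-1/2}$.

The squared masses in a dyadic annulus therefore sum to $O(\log(2+\rho))$. By Cauchy–Schwarz and the Gaussian decay, the double integral is

$$
\ll\sum_{\rho=1,2,4,\dots}\frac{\log(2+\rho)}{R^2+\rho^2}\ll R^{-2+\varepsilon}.\qquad∎
$$

For $|k|>N$, apply the lemma with $|k|$ in place of $N$. This gives

$$
\operatorname{mean}|V_{n+k,n}|^2\ll N^{-2}|k|^{-1+\varepsilon}. \tag{11}
$$

**Lemma 3.** *If $|n|\asymp N$, then $V_{nn}\ll N^{-1/2+\varepsilon}$. If $\bar n/N$ is restricted to a compact regular set, then*

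$$
\operatorname{rms}\,[V_{nn}-g(\bar n)]\ll N^{-5/4+\varepsilon}.
$$

*Proof.* By (8), $V_{nn}$ is bounded by an angular average of $\int\varphi_{n_1}^2(x/\beta_1)\varphi_{n_2}^2(x/\beta_2)\,dx$. Here $\varphi_m$ are the Hermite functions and $\beta_j\asymp1$. We use three standard bounds [18]:

- $\int\varphi_m^4\ll m^{-1/2+\varepsilon}$;
- $\varphi_m^2(x)\ll m^{-1/2}$ for $x^2\le m$;
- $\varphi_m$ has uniform Gaussian decay for $x^2\ge4(2m+1)$.

If one index is a sufficiently small fraction of the other, the last two bounds give the first assertion. Otherwise it follows from the first bound and Cauchy–Schwarz.

For the second assertion, put $Q=N^{1/4}$. Split $V=V^<+V^>$ by a smooth cutoff at $|\mathbf q|\asymp Q$. Lemma 2 gives $\operatorname{rms}V^>_{nn}\ll N^{-5/4+\varepsilon}$.

The Wigner function $\mathcal W_n$ of $e_n$ depends only on the actions [16]. Hence $V^<_{nn}=\int g^<\mathcal W_n$, where $g^<$ is the torus average of $V^<$. Moreover,

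$$
(I_j-\bar n_j)\mathcal W_n=\tfrac18\Delta_j\mathcal W_n,
$$

where $\Delta_j$ is the phase-space Laplacian of mode $j$.

Phase-space derivatives of $g^<$ of order $l$ are $O(Q^{1+l})$. Fix a small $c_0>0$. On $|I_j-\bar n_j|\ge c_0N$, each integration by parts with this identity gains a factor $Q^2/N=N^{-1/2}$. We may therefore insert a smooth cutoff to $|I_j-\bar n_j|\le2c_0N$ for $j=1,2$, with error $O(N^{-\infty})$.

In this region the mode ellipses are not tangent. The distribution of $\mathbf r/\sqrt N$ on the torus thus has a smooth density near zero. The function $V^>$ decays rapidly beyond distance $1/Q$, and all its moments vanish. Consequently $g^<=g+O(N^{-\infty})$ there.

The remaining integrand is $N^{-1/2}$ times a uniformly smooth, compactly supported function of $(I-\bar n)/N$. The action density of one mode is $2(-1)^me^{-2I}L_m(4I)$. Its characteristic function, centred at $m+\frac12$, is

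$$
e^{-i\tau(m+1/2)}\frac{(1+i\tau/2)^m}{(1-i\tau/2)^{m+1}}=1+O(\tau^2+m|\tau|^3).
$$

Fourier inversion gives $V^<_{nn}=g(\bar n)+O(N^{-5/2})$. ∎

### D. Returns to the nucleus and the resolvent

Write the solution of (3) that leaves the origin with velocity $\mathbf v$ as $M(t)\mathbf v$. Put $A_j=|\Omega_y^2-\omega_j^2|/\omega_j$ and $B_j=|\Omega_x^2-\omega_j^2|/\omega_j$. A Laplace transform gives

$$
(\omega_2^2-\omega_1^2)M=
\begin{pmatrix}\sum_jA_j\sin\omega_jt&-2\nu(\cos\omega_1t-\cos\omega_2t)\\ 2\nu(\cos\omega_1t-\cos\omega_2t)&\sum_jB_j\sin\omega_jt\end{pmatrix}.
$$

Here $A_jB_j=4\nu^2$, and $\Lambda=(A_1B_2+A_2B_1)/(8\nu^2)>1$ by (4). Set $\omega_\pm=(\omega_2\pm\omega_1)/2$ and $\varkappa=\sqrt{(\Lambda-1)/(\Lambda+1)}$. Then

$$
\det M=C\,S_+S_-,\qquad S_\pm(t)=\sin\omega_+t\pm\varkappa\sin\omega_-t,\qquad C>0. \tag{12}
$$

The triangle inequality gives $S_\pm^2+(\dot S_\pm/\omega_+)^2\ge(1-\varkappa)^2$, so the zeros of each factor are uniformly simple. All entries of $M$ are $\ll|\sin\omega_+t|+|\sin\omega_-t|$. Hence $\|M^{-1}\|\ll|S_+|^{-1}+|S_-|^{-1}$.

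**Lemma 4.** *Let $W=|V|^{1/2}$. Uniformly for real $\lambda$ and $0<\eta\le1$,*

$$
\|(H-\lambda-i\eta)^{-1}W\|\ll1/\eta.
$$

*Proof.* Up to multiplications by quadratic phases, $e^{-itH_0}$ is the Fourier transform followed by the unitary change of variables $\mathbf r\mapsto M(t)^{-1}\mathbf r$ [16]. Kato's inequality then gives $\|We^{-itH_0}W\|\ll\|M(t)^{-1}\|^{1/2}$. The integral of this bound over any unit interval is bounded uniformly.

Integrate it against $e^{-\eta_0t}$ with a large constant $\eta_0$. For $G_0=(H_0-\lambda-i\eta_0)^{-1}$ we obtain $\|WG_0W\|\le\frac12$. Taking the imaginary part gives $\|G_0W\|\ll1$.

Kato's factorised resolvent formula [19],

$$
(H-\lambda-i\eta_0)^{-1}W=G_0W(1-WG_0W)^{-1},
$$

proves the bound at $\eta_0$. By the spectral theorem, passing to $\eta$ costs at most a factor $\eta_0/\eta$. ∎

## III. RESULTS AND DISCUSSION

### A. Classical motion in a tilted field

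At $\alpha=0$ the angular momentum is conserved and the motion is integrable. The first result shows that chaos has no threshold angle. It does not require (D).

**Theorem 1.** *Every sufficiently high energy surface of (2) contains an invariant set on which the flow is a suspension of the full shift on two symbols. In particular, the topological entropy is positive.*

*Proof.* Rescaling coordinates and momenta by $\sqrt E$ reduces the problem to energy one and charge $ZE^{-3/2}$.

We apply the theorem of Bolotin and MacKay [20] on a weak Newtonian centre added to a smooth mechanical Lagrangian, which may contain a magnetic term. Take finitely many unperturbed arcs of one energy that meet the centre only at their ends, with nonzero speed. Suppose that their ends are non-conjugate at fixed energy. Admit those bi-infinite chains of arcs in which the outgoing velocity is never plus or minus the incoming one. The theorem states that, for a small charge, all admitted chains are shadowed by true orbits, which form a suspension of the corresponding subshift.

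The factor $S_+$ in (12) is positive on $(0,\pi/\omega_+]$, whereas $S_-$ changes sign there. So the first positive zero $T$ of $\det M$ is simple, and $T<\pi/\omega_+$.

At this time $M_{xy}\ne0$, and hence $M_{xx}M_{yy}=-M_{xy}^2\ne0$. The kernel of $M(T)$ is therefore spanned by a vector $\mathbf v$ with $v_xv_y\ne0$. Normalise it by $|\mathbf v|^2=2$, and take the two arcs $\pm M(t)\mathbf v$ for $0\le t\le T$. Their ends are non-conjugate because, at $t=T$,

$$
\det(\dot M\mathbf v,M\mathbf v^\perp)=|\mathbf v|^2\,\frac{d}{dt}\det M\ne0.
$$

If $(x(t),y(t))$ solves (3), so does $(x(T-t),-y(T-t))$. Since the kernel is one-dimensional, the arrival velocity must be $\pm(v_x,-v_y)$. This is not parallel to $\mathbf v$, so every sequence of the two arcs is admitted. ∎

### B. Energies of the excited states

**Theorem 2.** *Assume (D). After omitting $o(N^2)$ elements from each set, there is a parity-preserving bijection between the labels $n$ with $E_n\in[N,2N]$ and the eigenvalues $\mathcal E$ of $H$ in $[N,2N]$, under which*

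$$
\mathcal E=\lambda_n+o(1/N),\qquad \lambda_n=\omega\cdot\bar n+g(\bar n). \tag{13}
$$

The mean spacing is of order $1/N$. Thus the Coulomb term shifts a level by about $\sqrt N$ spacings, while the error in (13) is a vanishing fraction of one spacing.

*Proof.* Let $\mathcal S_i=\{m:2^{-i}N\le E_m\le2^{i+1}N\}$. Take $n\in\mathcal S_0$ with $\bar n/N$ in a fixed compact regular set. Fix $\eta_1>0$ and put

$$
\eta=\eta_1/N,\qquad z=\lambda_n+i\eta,\qquad G=(H-z)^{-1},\qquad d=N^{-2/3}.
$$

Define $\psi=e_n+\sum_mc_me_m$. Here $c_m=V_{mn}/(E_n-E_m)$ if $m\in\mathcal S_1$ and $|E_m-E_n|>d$, and $c_m=0$ otherwise. By (7) and (10),

$$
\sum_k\operatorname{rms}c_{n+k}\ll N^{-1/2+\varepsilon}. \tag{14}
$$

Direct expansion gives $(H-\lambda_n)\psi=r_1+\dots+r_6$, where

$$
\begin{aligned}
r_1&=(V_{nn}-g(\bar n))e_n,& r_2&=\sum_{0<|E_m-E_n|\le d}V_{mn}e_m,\\
r_3&=\sum_mc_m(V_{mm}-g(\bar n))e_m,& r_4&=\sum_mc_mV_{nm}\,e_n,\\
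r_5&=\sum_mc_m\sum_{l\in\mathcal S_2\setminus\{m,n\}}V_{lm}e_l,\quad& r_6&=\sum_{l\notin\mathcal S_1}V_{ln}e_l+\sum_mc_m\sum_{l\notin\mathcal S_2}V_{lm}e_l.
\end{aligned}
$$

The last term is understood in the dual of the form domain. We show that each $\eta\|Gr_i\|$ has mean $o(1/N)$. For the first four terms we use only $\eta\|G\|\le1$. Means of products are estimated by Cauchy–Schwarz.

*Term 1.* Lemma 3 gives the bound $N^{-5/4+\varepsilon}$.

*Term 2.* Here $|m-n|\gg d^{-1+\varepsilon}$ by (D). Equations (7) and (10) give $\operatorname{mean}\|r_2\|^2\ll N^{-1+\varepsilon}d^2=N^{-7/3+\varepsilon}$.

*Term 3.* Write $m=n+k$. For $|k|\le N^{5/6}$, Lemma 3 and $\nabla g\ll N^{-3/2}$ show that $V_{mm}-g(\bar n)$ has rms $\ll N^{-2/3}$. By (14), this part has mean norm $\ll N^{-7/6+\varepsilon}$. The rest has mean square norm

$$
\ll N^{-2+\varepsilon}\sum_{|k|>N^{5/6},\ |\omega\cdot k|>d}|k|^{-2}|\omega\cdot k|^{-2}\ll N^{-13/6+\varepsilon}.
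$$

*Term 4.* Its coefficient is $-\sum_k|V_{n+k,n}|^2/(\omega\cdot k)$. The terms with $|k|>R$ have total mean $\ll N^{-1}R^{-1+\varepsilon}$.

For fixed $k$, the terms $k$ and $-k$ cancel up to $o(1/N)$, because $V_{n+k,n}-V_{n,n-k}$ has rms $o(N^{-1/2})$. To see this, split the Fourier integral at $|\mathbf q|=U/\sqrt N$. The outer part has rms $\ll N^{-1/2}U^{-1+\varepsilon}$ by Lemma 2. In the inner part, the Mehler–Heine formula [17] gives $\mathcal L_m^l(\beta^2)=J_l(2\beta\sqrt m)+o(1)$. The two integrands thus differ by $o(1)/|\mathbf q|$. Now let $N$, $U$ and $R$ tend to infinity in this order.

*Term 5.* We have

$$
(E_l-E_n)Ge_l=e_l-GVe_l+(z-E_n)Ge_l,\qquad \|GVe_l\|\le\|GW\|\,|V_{ll}|^{1/2}.
$$

Lemmas 3 and 4 therefore give $\eta\|Ge_l\|\ll N^\varepsilon\min(1,N^{-1/4}/|E_l-E_n|)$ for $l\in\mathcal S_2$. Thus

$$
\operatorname{mean}\eta\|Gr_5\|\ll N^{-1+\varepsilon}\sum_{k,k'}\frac1{|k|\,|\omega\cdot k|\,|k'|}\min\Big(1,\frac{N^{-1/4}}{|\omega\cdot(k+k')|}\Big),
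$$

where $k$, $k'$ and $k+k'$ are nonzero and $O(N)$.

By the separation of the numbers $\omega\cdot k'$, a block $|k'|\asymp R>N^{1/8}$ contributes $\ll N^\varepsilon(R^{-1}+N^{-1/4})$ to the sum. For $|k'|\le N^{1/8}$, use $|k+k'|\le2|k||k'|$ and

$$
\frac1{|\omega\cdot k|\,|\omega\cdot(k+k')|}\le\frac1{|\omega\cdot k'|}\Big(\frac1{|\omega\cdot k|}+\frac1{|\omega\cdot(k+k')|}\Big).
$$

By (7), this part of the sum is $\ll N^{-1/4+\varepsilon}\sum_{k'}|\omega\cdot k'|^{-1}\ll N^{-1/8+\varepsilon}$. Term 5 is therefore $\ll N^{-9/8+\varepsilon}$.

*Term 6.* Each sum over $l$ has the form $\chi=\sum_lV_{lm}e_l$ with $|E_l-z|\gg E_l+N$. Use $G=G_0+GW\,WG_0$ with $G_0=(H_0-z)^{-1}$. Lemma 4 and (5) give

$$
\eta^2\|G\chi\|^2\ll\sum_l(E_l+N)^{-3/2}|V_{lm}|^2.
$$

By (10) and (11), its mean over $m$ is $\ll N^{-5/2+\varepsilon}$. Together with (14), this bounds Term 6 by $N^{-5/4+\varepsilon}$.

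*Matching the levels.* We have $\|(H-\lambda_n)G\|\le1$, and $\|\psi-e_n\|\to0$ in mean. The six estimates therefore show that $\|(H-\lambda_n)Ge_n\|\to0$ in mean. Let $\eta_1\to0$ slowly, and let the compact set slowly exhaust the regular actions. Then, for all but $o(N^2)$ labels, the spectral measure of $e_n$ has mass $1-o(1)$ within a distance $\eta=o(1/N)$ of $\lambda_n$.

Work in one parity class, with orthonormal eigenfunctions $\Psi_j$. Join $n$ to $j$ when $|\mathcal E_j-\lambda_n|\le\eta$, and give this edge the weight $|\langle\Psi_j,e_n\rangle|^2$. The weights at each vertex sum to at most one. Their total is the number of labels minus $o(N^2)$, so every vertex cover is at least this large.

König's theorem gives a matching of this size. The counting asymptotics following (5) show that it also misses only $o(N^2)$ eigenvalues. ∎

### C. Level statistics

Let $\mathcal E_1\le\mathcal E_2\le\dots$ be the positive eigenvalues of one parity. The unfolded levels $x_j=\mathcal E_j^2/(4\omega_1\omega_2)$ have unit mean spacing. Define

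$$
X_j(s)=\#\{i>j:\ x_i-x_j\le s\}.
$$

Choose $j$ uniformly among the levels below $N$. Then $F_N(s)$ is the probability that $X_j(s)\ge1$.

**Theorem 3.** *Assume (D) and fix $s>0$.*

*(i) The laws of $X_j(s)$ are tight as $N\to\infty$, and every limit law satisfies*

$$
\mathbb EX=s,\qquad \mathbb EX(X-1)\le s^2.
$$

*(ii) The spacing distribution satisfies (1).*

*(iii) For all but $o(N^2)$ of the pairs in Theorem 2, $|\langle\Psi_j,e_n\rangle|=1-o(1)$.*

Part (i) says that in every limit the pair correlation is Poissonian, and the number of close triples is at most Poissonian. The proof reduces to counting lattice points near curves.

**Reduction to a lattice problem.** Work first in $[N,2N]$ and put $h=N^{-1/2}$. Let $\mathcal U$ be a finite union of closed intervals of regular values of $u$ on which $f''\ne0$. By Lemma 1, it can cover a fraction $\theta$ of $(0,1/\omega_2)$ arbitrarily close to one. Put

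$$
\mathcal K=\{I=(E,t):1\le E\le2,\ t/E\in\mathcal U\}.
$$

Write $I+\tau$ for $(E,t+\tau)$, and set $D(I,\tau)=g(I)-g(I+\tau)$.

The differences of labels of equal parity define the lattice

$$
L=\{(\tau,\sigma)=(k_2/N,\ \sqrt N\,\omega\cdot k):\ k_1+k_2\text{ even}\},
$$

of covolume $2\omega_1h$. By (D), its bounded nonzero vectors satisfy $|\tau\sigma|\gg h^{1+\varepsilon}$. Hence its shortest vector has length $\gg h^{1/2+\varepsilon}$, and a reduced cell has diameter $\ll h^{1/2-\varepsilon}$.

For $I=\bar n/N$, with $I$ and $I+\tau$ in $\mathcal K$ and $\sigma$ bounded, homogeneity gives

$$
N(\lambda_{n+k}-\lambda_n)=h^{-1}[\sigma-D(I,\tau)]+O(h^2). \tag{15}
$$

Unfolding multiplies this quantity by $\rho=E/(2\omega_1\omega_2)$, up to a factor $1+o(1)$.

Call a number a *bad slope* if it lies within $h^{1/4}$ of the slope of a nonzero vector of $L$ of length at most $h^{2/5}$. There are $\ll h^{-1/5-\varepsilon}$ such vectors, so the bad slopes have measure $\ll h^{1/20-\varepsilon}$. Call $I$ *bad* if $-g_t(I)$ is a bad slope. Since $g_{tt}\ne0$, the bad part of $\mathcal K$ has measure $o(1)$, even after thickening by $O(h^{1/4})$.

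The next lemma controls the places where a family of curves fails to sweep the lattice transversally.

**Lemma 5.** *Let $\Gamma(\xi,\tau)$ be smooth on a small rectangle around a zero of $\Gamma_\xi$. For $p=(\tau,\sigma)\in L$, let $\ell(p)$ be the measure of the set of $\xi$ such that*

$$
|\sigma-\Gamma|\le Ch,\qquad|\Gamma_\xi|\le\kappa,\qquad\Gamma_\tau\text{ is not a bad slope}.
$$

*(a) If $\Gamma_{\xi\xi}\ne0$, then $\sum_p\ell(p)\ll\kappa+o(1)$.*

*(b) If $\Gamma=\sigma_*+(\tau-\tau_*)\tilde\Gamma$ with $\tilde\Gamma_\xi\ne0$, the same bound holds for the sum over $|p-p_*|>h^{9/10}$, where $p_*=(\tau_*,\sigma_*)$.*

*Both bounds are uniform over compact families of such functions.*

*Proof.* (a) Let $\xi_*(\tau)$ be the critical point and $\Gamma_*(\tau)$ the critical value. Put $d=|\sigma-\Gamma_*(\tau)|$. Then $\ell(p)\ll h(d+h)^{-1/2}$, and $\ell(p)=0$ unless $d\ll\kappa^2+h$.

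There are $\ll(d_0+h^{1/2-\varepsilon})/h$ lattice points with $d\le d_0$. Summing dyadically over $d>h^{9/10}$ gives $\ll\kappa+h^{1/20-\varepsilon}$.

Suppose that two contributing points with $d\le h^{9/10}$ lie within $h^{2/5}$ of each other. Their difference has length $\gg h^{1/2+\varepsilon}$, so its slope is $\Gamma_*'(\tau)+O(h^{2/5-\varepsilon})$. Any contributing $\xi$ lies within $O(h^{9/20})$ of $\xi_*$, so $\Gamma_\tau(\xi,\tau)=\Gamma_*'(\tau)+O(h^{9/20})$. This slope is bad, which is a contradiction. Hence there are $\ll h^{-2/5}$ such points, and they contribute $\ll h^{1/10}$.

(b) A contributing point at distance $r>h^{9/10}$ from $p_*$ has $|\tau-\tau_*|\asymp r\ll\kappa$ and $\ell(p)\ll h/r$. A disc of radius $r$ contains $\ll r^2/h+rh^{-1/2-\varepsilon}+1$ lattice points. Dyadic summation proves the bound. ∎

For a bounded interval $J$, let $Y(I)$ count the nonzero $(\tau,\sigma)\in L$ such that $I+\tau$ lies in $\mathcal K$, is not bad, and satisfies

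$$
\sigma-D(I,\tau)\in hJ/\rho.
$$

Expectations of $Y$ refer to a uniformly distributed $I\in\mathcal K$.

**Lemma 6.** *As $N\to\infty$, $\mathbb EY\to\theta|J|$. For every $\epsilon>0$ there is an integer-valued $Y'$ with $0\le Y'\le Y$ and*

$$
\limsup\mathbb E(Y-Y')\le\epsilon,\qquad\limsup\mathbb EY'(Y'-1)\le|J|^2.
$$

*Proof. Step 1: pairs.* Where $\nabla_ID\ne0$, use local coordinates $(\tau,D,\xi)$ on the space of pairs $(I,\tau)$. For each lattice point, integration over $D$ gives a factor $h|J|/\rho$. The sum over $L$ is then a Riemann sum, in which the bad part is negligible. The counted pairs thus have the limiting density

$$
\frac{|J|}{2\omega_1\rho}\,dI\,d\tau=\frac{|J|\,\omega_2}E\,dI\,d\tau. \tag{16}
$$

Since $\tau$ ranges over a set of length $\theta E/\omega_2$, this gives the value $\theta|J|$.

It remains to show that the region $|\nabla_ID|\le\kappa$ contributes $O(\kappa)+o(1)$. Near $\tau=0$, apply Lemma 5(b) with $\xi=t$ and $p_*=0$, using $g_{tt}\ne0$. No nonzero lattice point lies within $h^{9/10}$ of zero.

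At a zero of $\nabla_ID$ with $\tau\ne0$, Euler's homogeneity relation gives

$$
(\nabla_I^2D)\,I=\tau\,\nabla g_t(I+\tau)\ne0.
$$

Hence $D_{\xi\xi}\ne0$ in some direction $\xi$ of the $I$-plane, and Lemma 5(a) applies. A finite cover proves (16) on the whole space of pairs.

*Step 2: geometry of triples.* Put $u_1=u+\tau_1/E$. Call $(I,\tau_1)$ *generic* if $\gamma(u)\ne\gamma(u_1)$ and the line through these points is nowhere tangent to $\gamma$ over a slight enlargement of $\mathcal U$.

By Lemma 1 and analyticity, only finitely many tangents pass through a given point. Each line also meets this part of $\gamma$ only finitely often. The non-generic pairs therefore form a closed null set.

Near a generic pair, use coordinates $(p_1,\xi)$ with $p_1=(\tau_1,D(I,\tau_1))$. For fixed $p_1$ put

$$
\Gamma(\xi,\tau)=D(I(p_1,\xi),\tau).
$$

The vector $\partial_\xi I$ is orthogonal to $\nabla_ID(I,\tau_1)$. Hence $\Gamma_\xi$ is a nonvanishing multiple of

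$$
\det\big(\gamma(u_1)-\gamma(u),\ \gamma(u+\tau/E)-\gamma(u)\big).
$$

By genericity, its zeros in $\tau$ are simple. They form finitely many analytic branches $\tau_*(p_1,\xi)$. After a further closed null set is removed, each branch is locally of one of two types:

- $\partial_\xi\tau_*\ne0$. Then $\Gamma_{\xi\xi}\ne0$ on the branch, and Lemma 5(a) applies.
- $\partial_\xi\tau_*\equiv0$. Then $\Gamma(\xi,\tau_*)$ is independent of $\xi$, and Lemma 5(b) applies with an analytic map $p_*=p_*(p_1)$.

*Step 3: lattice points close to $p_*$.* Suppose first that $p_*$ is an affine function of $p_1$. Under a dilation of $(I,\tau_1)$, the two components of both $p_1$ and $p_*$ have degrees $1$ and $-\frac12$. Hence $p_*=(a\tau_1,b\sigma_1)$, which means that

$$
D(I,a\tau_1)=b\,D(I,\tau_1)
$$

on an open set. Differentiate in $\tau_1$, and then vary $t$ and $\tau_1$ with $t+\tau_1$ fixed. This gives $a(a-1)g_{tt}(I+a\tau_1)=0$. Thus $p_*=0$ or $p_*=p_1$. In either case the only nearby lattice point is excluded from a count of distinct triples.

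Suppose now that $p_*$ is not affine. Off another closed null set, one of its components has locally a nonzero second derivative in some fixed direction. Call $p_1\in L$ *exceptional* if $p_*(p_1)$ lies within $2h^{9/10}$ of $L$. We show that there are $o(1/h)$ exceptional points, by an elementary argument in the spirit of the determinant method [21].

Choose $\mathbf w\in L$ close to that direction, with $h^{1/2}\ll|\mathbf w|\ll h^{1/2-\varepsilon}$. Split $L$ into progressions $p+j\mathbf w$ of $\lceil h^{-1/10}\rceil$ terms each. On one progression, $p_*$ is affine in $j$ up to $O(h^{4/5-\varepsilon})$.

Take three exceptional indices, and let $P_1,P_2,P_3\in L$ be the corresponding nearby lattice points. Then

$$
(j_2-j_3)P_1+(j_3-j_1)P_2+(j_1-j_2)P_3=O(h^{7/10-\varepsilon}).
$$

This is shorter than any nonzero vector of $L$, so it vanishes. The nearby lattice points therefore depend affinely on $j$.

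Subtract this affine function from the chosen component of $p_*$. The result has second derivative $\gg h$ in absolute value, and it is $O(h^{9/10})$ at every exceptional index. There are thus $O(h^{-1/20})$ exceptional indices in the progression, a fraction $o(1)$.

*Step 4: triples.* Choose finitely many disjoint small closed boxes, in the coordinates $(p_1,\xi)$, that avoid all the null sets above and fill nearly all the space of pairs. Let $Y'$ count the terms of $Y$ whose pair lies in one of these boxes and whose lattice point is not exceptional there.

Within a box, each lattice point is counted on a set of $I$ of measure $O(h)$. By Step 3 and (16), $\limsup\mathbb E(Y-Y')$ is therefore as small as desired.

Fix the first lattice point and the value of $D(I,\tau_1)$, which is within $O(h)$ of its second coordinate. Sum over the second lattice point and integrate over $\xi$. By Lemma 5 and Step 3, the region $|\Gamma_\xi|\le\kappa$ contributes $O(\kappa)+o(1)$. In the complementary region, the Riemann sum of Step 1 gives on average at most $|J|+o(1)$ second points, uniformly in $p_1$. Summing over the first point and letting $\kappa\to0$ proves the lemma. ∎

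*Proof of Theorem 3.* Moving $I$ within a cell of the lattice of labels changes $D$ by $O(h^2)$, which is negligible in (15). Consider the model levels $\lambda_n$ that lie in $\mathcal K$ and are not bad. Their neighbour counts lie between two versions of $Y$, obtained by slightly shrinking or enlarging $J$ and $\mathcal K$ and by doubling or halving the width $h^{1/4}$. Lemma 6 applies to both versions, and their means differ arbitrarily little.

Next we show that discarding few levels has little effect. Keep only those of these labels that are matched in Theorem 2. In both the true and the model spectrum, this discards a fraction at most $\epsilon$, where $\epsilon$ can be made arbitrarily small.

By the first-moment bound, only a fraction $O(1/R)$ of the kept levels have $R$ or more kept neighbours within distance $2s$. Each discarded level affects the counts of at most $R$ of the remaining kept levels. Discarding therefore changes a fraction $O(\epsilon R+1/R)$ of the counts. With $R=\epsilon^{-1/2}$ this is $O(\sqrt\epsilon)$.

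By (13), the kept true and model levels differ by $o(1)$ after unfolding. Take $J=[0,s]$. For every $\epsilon>0$ and all large $N$, we can thus couple $X_j(s)$ with a variable $Y'$ so that

$$
\mathbb P(X_j(s)\ne Y')\le\epsilon,\qquad|\mathbb EY'-s|\le\epsilon,\qquad\mathbb EY'(Y'-1)\le s^2+\epsilon.
$$

This statement passes to mixtures of dyadic windows, and hence to all levels below $N$. The second-moment bound makes the variables $Y'$ uniformly integrable, which proves (i).

For a nonnegative integer $X$,

$$
X-\tfrac12X(X-1)\le\mathbf 1_{X\ge1}\le X.
$$

This is the usual passage from correlations to spacings [22], and it gives (ii).

By (ii), all but $o(N^2)$ eigenvalues have no neighbour of the same parity within $2\eta=o(1/N)$. The spectral measure of $e_n$ in the proof of Theorem 2 is then concentrated on a single eigenvalue. This proves (iii). ∎

The Wigner law gives $1-e^{-\pi s^2/4}$ for the cumulative NNSD. At $s=1/4$ this is below $0.05$, whereas (1) places every limit point of $F_N(1/4)$ between $7/32$ and $1/4$. The small spacings do not come from superposing the two parity classes, because the theorem holds within each class.

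The mechanism is a separation of scales. The Coulomb shift, of order $N^{-1/2}$, is much larger than the spacing $N^{-1}$, and it destroys the rigidity of the oscillator spectrum. Neighbouring levels, however, have very different quantum numbers. By (10), their coupling is too weak to make them repel.

## IV. CONCLUSION

For the 2D hydrogen atom and the exciton with unequal masses, every tilt $0<\alpha<90^\circ$ produces chaotic classical orbits at all high energies. For almost every tilt and every field strength, almost all highly excited states are nevertheless close to single oscillator states, with energies given by (13). Their small spacings occur with the Poisson frequency $s+O(s^2)$.

The Wigner distribution reported in Ref. [1] therefore cannot be the limiting NNSD, including at $27^\circ$, $54^\circ$ and $81^\circ$ for rational mass ratios. This does not contradict the histograms of that work, but it shows that they describe a finite range of energies.

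Three questions remain open. The proof gives no value for the crossover energy. It does not establish the full law $1-e^{-s}$, which would require higher correlations. Finally, Theorem 3(i) concerns limit laws, so it does not exclude a contribution to the untruncated pair sum from a set of levels of density zero.
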